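\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Schemes beyond order one half]{Difference-quadrature schemes beyond order one half for degenerate Bellman integro-PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\ge2$ we construct a non-monotone difference-quadrature scheme for degenerate Bellman equations of controlled jump-diffusions. For Lipschitz data it converges to the viscosity solution in the maximum norm at the rate $\Delta x^{p/(p+2)}|\log\Delta x|^2$. Every order below the optimal order one is therefore attained, with no smoothness of the solution, no ellipticity, and an arbitrarily singular L\'evy measure. We also bound the cost of solving the discrete problems. For diffusions in $\R^N$, accuracy $\tau$ costs $\tau^{-N-4-o(1)}$ operations at a point and $\tau^{-N-7-o(1)}$ operations uniformly on a compact set. Every algorithm needs about $\tau^{-N}$ operations, while a scheme of order one half needs about $\tau^{-2N}$ unknowns on each time level.
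\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the accuracy with which non-smooth solutions of Bellman equations can be computed. The problem is
\begin{align}
u_t+\max_{\alpha\in\cA}\big\{-\tr[a^\alpha D^2u]-b^\alpha\cdot Du-J^\alpha[u]+c^\alpha u-f^\alpha\big\}&=0
&&\text{in }(0,T]\times\R^N,\label{eq}\\
u(0,\cdot)&=g&&\text{in }\R^N,\label{ic}
\end{align}
where the coefficients depend on $(t,x)$ and
\[
J^\alpha[\phi]=\int_{\R^M\setminus\{0\}}\big(\phi(t,x+\eta^\alpha(t,x,\zeta))-\phi-\eta^\alpha(t,x,\zeta)\cdot D\phi\big)\,\nu(d\zeta).
\]
Both $a^\alpha\ge0$ and $\eta^\alpha$ may degenerate, and the L\'evy measure $\nu$ may be singular. The data are Lipschitz in $x$. In general the viscosity solution, which is the value function of a stochastic control problem, is Lipschitz in $x$ and no better.

The numerical analysis of such equations rests on monotone schemes. Crandall and Lions \cite{CL} proved that they have order $1/2$ for first order equations, and Barles and Souganidis \cite{BS} proved convergence for second order equations. Rates for Bellman equations come from Krylov's shaking of the coefficients \cite{Kr1}. The error is $O(\Delta t^{1/4}+\Delta x^{1/2})$ for a special class of equations and schemes \cite{Kr2}, and lower orders were obtained for more general ones in \cite{BJ,DJ}. For non-local equations see \cite{JKL} and the paper of Biswas, Jakobsen and Karlsen \cite{BJK}, which is our starting point. The difference-quadrature schemes of \cite{BJK} have one-sided orders $1/2$ and $1/5$ in $\Delta x$, or $1/4$ and $1/10$ for the more singular measures.

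No sharpening of this theory can pass order $1/2$ for the usual monotone schemes. For $u_t=u_x$ and $g=|x|$, the upwind scheme already makes an error of size $\sqrt{t\Delta x}$; see \cite{Sa} for the general phenomenon. Yet a grid represents a Lipschitz function with error $O(\Delta x)$. The loss is expensive, since accuracy $\tau$ then requires $\tau^{-2N}$ spatial nodes rather than $\tau^{-N}$.

As observed in \cite{BJK}, discretizations of higher order are not monotone in general. Filtered schemes \cite{FO,BFS} stay close to a monotone scheme and inherit its error bound. A recent convergence criterion for non-monotone schemes is given in \cite{BC2}. Better rates have been proved under additional assumptions, such as non-degeneracy or regularity \cite{SS,CJ} or bounds on the oscillation of the controls \cite{AM}, and in $L^1$ for convex first order equations \cite{LT,BC1}. We know of no earlier scheme with a proven order above $1/2$ for \eqref{eq} with Lipschitz data, even when $\nu=0$.

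Our first contribution is a family of such schemes. With difference formulas of order $p$, the error in the maximum norm is
\[
O\big(\Delta x^{p/(p+2)}|\log\Delta x|^2\big),
\]
see Theorem \ref{main}. The order tends to one as $p\to\infty$. No method which reads $g$ only on the grid can have an order above one.

An order in $\Delta x$ means little unless the discrete problem can be solved efficiently, and our second contribution is a bound on the total cost. The number of operations needed for accuracy $\tau$ is $\tau^{-N-O(1)}$, where the $O(1)$ does not depend on $N$ or $M$, and the coefficient of $N$ is optimal (Corollary \ref{cost}). For diffusions, the exponent is essentially $N+4$ for a point value and $N+7$ for uniform approximation. The bound of \cite{Kr2} corresponds to the exponent $2N+4$. A scheme of order $1/2$ in both $\Delta x$ and $\Delta t$ would give $2N+2$.

We approximate $u$ by a nearly maximal element in a set of discrete subsolutions. The description of $u$ as a supremum of smooth subsolutions goes back to Fleming and Vermes \cite{FV}, and it underlies approximate linear programming \cite{FVR} and moment methods \cite{LHPT}. Krylov's regularization shows that our set contains an element close to $u$, and that no element lies much above $u$. Neither step needs monotonicity. The difficulty is that the set is not closed under maxima, so an element which is maximal on average could be far below $u$ somewhere. We overcome this by writing the constraints in the variable $w=e^{U/\kappa}$, in which they are still convex. If $w$ is nearly maximal for $\sum\log w$, then $\sum w^*/w$ is polynomially bounded for any strictly feasible $w^*$. This gives $U^*-U\le C\kappa|\log\Delta x|$ at every node, and replaces the discrete comparison principle. An inequality of the same kind characterizes log-optimal portfolios \cite{BeC}. Our solver, which only increases coordinates against an exponential penalty, is modeled on Young's algorithm for packing problems \cite{Y}.

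The paper is organized as follows. Section \ref{sec:wp} contains the assumptions and the facts about \eqref{eq} that we need. The schemes are defined in Section \ref{sec:sch}, and the results are stated in Section \ref{sec:res}. They are proved in Sections \ref{sec:pf1}--\ref{sec:pf3}.

We write $z=(t,x)$ and $d(z,z')=|t-t'|^{1/2}+|x-x'|$. The supremum norm is $|\cdot|_0$, and $|\phi|_1$ is $|\phi|_0$ plus the Lipschitz constant of $\phi$ with respect to $d$. We fix a smooth $\rho\ge0$ of unit mass with compact support in $(0,1)\times\{|x|<1\}$, and set $\rho_\eps(t,x)=\eps^{-N-2}\rho(t/\eps^2,x/\eps)$. Unless otherwise indicated, constants $C$ depend only on $K,T,N$ and $p$, and the mesh size is small in terms of the same quantities.

\section{Well-posedness \& regularization results for the Bellman equation}\label{sec:wp}

Let $\omega(\zeta)=|\zeta|\wedge1$. We assume that for some $K\ge1$:
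\begin{enumerate}
\item[(A.1)] The set $\cA$ is finite, $a^\alpha=\frac12\sigma^\alpha(\sigma^\alpha)^T$, $c^\alpha\ge0$, and
\[
|g|_1+|\sigma^\alpha|_1+|b^\alpha|_1+|c^\alpha|_1+|f^\alpha|_1\le K.
\]
\item[(A.2)] The function $\eta^\alpha$ is Borel, $|\eta^\alpha(\cdot,\cdot,\zeta)|_1\le K\omega(\zeta)$, and $\int\omega^2\,d\nu\le K$.
\end{enumerate}
The sign of $c^\alpha$ can be arranged by considering $e^{-Kt}u$. Compensating only the small jumps, as in \cite{BJK}, amounts to a change of $b^\alpha$. We extend the coefficients to be constant in $t$ outside $[0,T]$, and may then assume that $T$ is an integer.

The next result is standard; see \cite{Ph,JK} and \cite[Sections 2 and 6]{BJK}. It also holds when $\cA$ is a compact metric space and the coefficients are continuous in $\alpha$.

\begin{prop}\label{wp}
Assume (A.1) and (A.2).

(a) Problem \eqref{eq}--\eqref{ic} has a unique bounded viscosity solution $u$, and $|u|_1\le C$. It is the value function of the associated control problem.

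(b) A bounded subsolution which is below a bounded supersolution at some time stays below it.

(c) If $\tilde u$ is the solution for another set of coefficients satisfying the assumptions, with the same $\cA,g,\nu$, then
\[
|u-\tilde u|_0\le C\sup_{\alpha,z}\big(|\sigma-\tilde\sigma|+|b-\tilde b|+|c-\tilde c|+|f-\tilde f|+\|\eta-\tilde\eta\|_{L^2(\nu)}\big).
\]
\end{prop}

We shall freeze the coefficients at a space-time point $y$. Put
\begin{align*}
L^\alpha_y[\phi]&=\tr[a^\alpha(y)D^2\phi]+b^\alpha(y)\cdot D\phi
+\int\big(\phi(t,x+\eta^\alpha(y,\zeta))-\phi-\eta^\alpha(y,\zeta)\cdot D\phi\big)\,d\nu,\\
F^\alpha_y[\phi]&=\phi_t-L^\alpha_y[\phi]+c^\alpha(y)\phi-f^\alpha(y).
\end{align*}
The following lemma is Krylov's regularization \cite{Kr1}; see \cite{JKL} for the non-local case.

\begin{lem}\label{kry}
For $\eps\in(0,1)$ there is a smooth function $\phi^*$ on $[0,T]\times\R^N$ with $|\phi^*-u|_0\le C\eps$, $|\phi^*|_1\le C$,
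\[
|\partial_t^iD^\beta\phi^*|_0\le C_{i,\beta}\,\eps^{1-2i-|\beta|}\qquad(i+|\beta|\ge1),
\]
and $F^\alpha_y[\phi^*](z)\le0$ for all $\alpha$ whenever $d(z,y)\le3\eps$. If the data are periodic in $x$, so is $\phi^*$.
\end{lem}

\begin{proof}
Let $u^\eps$ solve $\sup_{\alpha,\,d(e,0)\le6\eps}F^\alpha_{z+e}[u^\eps](z)=0$ for $t>-\eps^2$, with $u^\eps(-\eps^2,\cdot)=g$. Proposition \ref{wp} gives $|u^\eps|_1\le C$, and $|u^\eps-u|\le C\eps$ for $t\in[0,T]$. Set $\phi^*=\rho_\eps*u^\eps$. For $e$ in the support of $\rho_\eps$, the translate $u^\eps(\cdot-e)$ is a viscosity subsolution of the linear equation $F^\alpha_y=0$ in $\{d(\cdot,y)<4\eps\}$. Convex combinations and uniform limits preserve this property \cite{JKL}, so $\phi^*$ has it too. The remaining claims are properties of mollifiers.
\end{proof}

Conversely, a smooth subsolution for frozen coefficients cannot lie much above $u$, however irregularly the freezing points are chosen.

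\begin{lem}\label{frozen}
Let $A\ge1$ and $r\ge0$. Let $\phi$ be smooth with bounded derivatives on $[t_0,T]\times\R^N$, with $|\phi|_0+|D\phi|_0\le A$ and $\phi(t_0,\cdot)\le u(t_0,\cdot)+r$. Suppose that for each $z$ with $t>t_0$ there is a point $y$ such that $d(z,y)\le\eps$ and $F^\alpha_y[\phi](z)\le r$ for all $\alpha$. Then
\[
\phi\le u+(1+T)r+CA\eps.
\]
\end{lem}

\begin{proof}
Let $\mu=\eps/A$ and $\psi(t,\bar x)=\max_x\{\phi(t,x)-|x-\bar x|^2/(2\mu)\}$. Then $\phi\le\psi\le\phi+A\eps/2$, and every maximizer satisfies $|x-\bar x|\le\eps$.

Let $\chi$ be a test function such that $\psi-\chi$ has a global maximum $0$ at $\bar z=(t,\bar x)$, with $t>t_0$. Let $x$ be a maximizer, let $z=(t,x)$, and take $y$ as in the hypothesis. Then $d(y,\bar z)\le2\eps$. The smooth function
\[
\Theta(s,x',\bar x')=\phi(s,x')-|x'-\bar x'|^2/(2\mu)-\chi(s,\bar x')
\]
has a global maximum at $(t,x,\bar x)$. Hence $\chi_t(\bar z)\le\phi_t(z)$, and the spatial gradient of $\Theta$ vanishes there. The second derivatives of $\Theta$ along the columns of $(\sigma^\alpha(y),\sigma^\alpha(\bar z))$ are non-positive, and so are its increments along $(\eta^\alpha(y,\zeta),\eta^\alpha(\bar z,\zeta))$. Adding these relations, and dropping $\alpha$, we get
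\begin{align*}
L_y[\phi](z)-L_{\bar z}[\chi](\bar z)\le\frac1\mu\Big(&\tfrac12|\sigma(y)-\sigma(\bar z)|^2+(b(y)-b(\bar z))\cdot(x-\bar x)\\
&+\tfrac12\|\eta(y)-\eta(\bar z)\|^2_{L^2(\nu)}\Big)\le CA\eps.
\end{align*}
Since $c\ge0$ and $\chi(\bar z)\le\phi(z)$, also $c(\bar z)\chi(\bar z)-f(\bar z)\le c(y)\phi(z)-f(y)+CA\eps$. Thus $F^\alpha_{\bar z}[\chi](\bar z)\le r+CA\eps$ for all $\alpha$. It follows that $\psi-(r+CA\eps)(1+t-t_0)$ is a viscosity subsolution of \eqref{eq}, and it lies below $u$ at time $t_0$. Proposition \ref{wp}(b) completes the proof.
\end{proof}

\section{High order difference-quadrature schemes}\label{sec:sch}

We first consider data which are periodic in each $x_i$, with an integer period $L$. General data are reduced to this case in Section \ref{sec:pf3}. Fix an integer $p\ge2$, and let $\Delta x=h=2^{-m}$ and $\Delta t=h^2$. The grid is
\[
\cG=\{0,h^2,\dots,T\}\times(h\Z^N/L\Z^N).
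\]
We assume that $L\le h^{-1}$ and $|\cA|\le h^{-K}$, and use the parameters
\[
\eps=h^{p/(p+2)},\qquad\ell=\eps/h,\qquad\Lambda=|\log h|,\qquad\kappa=\eps\Lambda,\qquad\delta=h^4/\Lambda.
\]
Note that $h^p=\eps^{p+2}$ and $h\le\eps\le h^{1/2}$, and that $\ell$ is a positive power of $1/h$.

The coefficients are sampled on a coarser periodic uniform grid $\cY$, with steps of order $\eps^2$ and $\eps$. We choose it so that every point is within $d$-distance $\eps$ of $\cY$. At most $C$ points of $\cY$ lie within distance $3\eps$ of any point.

\subsection{Difference operators}
Let $P_xw$ be the polynomial of degree at most $2p$ in each variable which interpolates $w(t,\cdot)$ on $x+h\{-p,\dots,p\}^N$. For $\eta\in\R^N$, let $[\eta]$ be a nearest point of $h\Z^N$, with $[\eta]=0$ if $|\eta|_\infty\le h/2$. Define
\[
D_hw=DP_xw(x),\qquad D_h^2w=D^2P_xw(x),\qquad I_\eta w=P_{x+[\eta]}w(x+\eta).
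\]
Let $D_tw$ be the derivative at $t$ of the polynomial interpolating $w(\cdot,x)$ at $t,t-h^2,\dots,t-ph^2$. These operators are linear and translation invariant, so they also act on functions of continuous variables. With all coefficients evaluated at $(\alpha,y)$, put
\begin{align*}
R^\alpha_y[V]&=D_tV-\tr[aD_h^2V]-b\cdot D_hV-\int(I_\eta V-V-\eta\cdot D_hV)\,d\nu+cV-f,\\
G^\alpha_y[w]&=\frac{D_tw-\tr[aD_h^2w]-b\cdot D_hw}{w}+\frac{aD_hw\cdot D_hw}{w^2}\\
&\quad+\int\Big(\frac{\eta\cdot D_hw}{w}-\log\frac{I_\eta w}{w}\Big)d\nu+c\log w-\frac f\kappa.
\end{align*}
The first operator discretizes $F^\alpha_y[\phi]$. The second discretizes $\kappa^{-1}F^\alpha_y[\phi]$ in the variable $w=e^{\phi/\kappa}$.

\begin{lem}[Consistency]\label{cons}
(a) For smooth $\phi$,
\[
|R^\alpha_y[\phi]-F^\alpha_y[\phi]|\le C\big(h^p|D^{p+2}\phi|_0+h^{2p}|\partial_t^{p+1}\phi|_0\big).
\]

(b) Suppose that $W=e^{\phi/\kappa}$ satisfies $|\partial_t^iD^\beta W|\le A\eps^{-2i-|\beta|}W$ for $i\le p+1$ and $|\beta|\le p+2$, on $[t-ph^2,t]\times\R^N$. If $h$ is small in terms of $A$, then at time $t$
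\[
|G^\alpha_y[W]-\kappa^{-1}F^\alpha_y[\phi]|\le C_A.
\]
\end{lem}

\begin{proof}
(a) The operator $P_{x'}$ reproduces polynomials of total degree $p+1$. Hence $E=P_{x'}\phi-\phi$ satisfies
\begin{equation}\label{interp}
|D^kE|\le Ch^{p+2-k}\sup|D^{p+2}\phi|,\qquad k=0,1,2,
\end{equation}
on $\{|\cdot-x'|_\infty\le h/2\}$, the supremum being taken over the convex hull of the stencil. Similarly, $|D_t\phi-\phi_t|\le Ch^{2p}\sup|\partial_t^{p+1}\phi|$. This handles the local terms.

The error in the integrand is $I_\eta\phi-\phi(x+\eta)-\eta\cdot(D_h\phi-D\phi)$. If $|\eta|_\infty\le h/2$, this is a second order Taylor remainder of $E$. Otherwise it is at most $C(h^2+h|\eta|)h^p|D^{p+2}\phi|_0$. In both cases it is bounded by $C|\eta|^2h^p|D^{p+2}\phi|_0$, and $\int|\eta|^2d\nu\le C$.

(b) If the discrete operators in $G^\alpha_y[W]$ are replaced by the exact ones, the chain rule gives $\kappa^{-1}F^\alpha_y[\phi]$. The values of $W$ on any one stencil are comparable. Since $h^p=\eps^{p+2}$, \eqref{interp} for $W$ becomes $|D^kE|\le C_Ah^{2-k}W$, and likewise $|D_tW-W_t|\le C_AW$. So the linear local terms contribute $C_A$, and the quadratic term contributes $C_Ah/\eps$.

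The error in the integrand is
\[
\frac{\eta\cdot(D_hW-DW)(x)}{W(x)}-\log\frac{I_\eta W(x)}{W(x+\eta)}.
\]
If $|\eta|_\infty>h/2$, it is at most $C_A(h|\eta|+h^2)\le C_A|\eta|^2$. Otherwise, take $x'=x$. Then $E(x+\eta)=\eta\cdot DE(x)+O(|\eta|^2W)$, which is $O(h|\eta|W)$, and $W(x+\eta)=W(x)(1+O(|\eta|/\eps))$. The logarithm therefore equals $\eta\cdot DE(x)/W(x)+O(|\eta|^2)$, and the error is again $O(|\eta|^2)$.
\end{proof}

\subsection{The scheme}
The unknown is a function $v:\cG\to\R$. We write $w=e^v$, and the approximation of $u$ is $U=\kappa v$. Two nodes are \emph{neighbors} if they differ by one step in one coordinate. Let $\lambda(z,z')=\ell^{-1}$ for neighbors in space and $\lambda(z,z')=\ell^{-2}$ for neighbors in time. Set
\[
\cD=\{v:\ |v(z)-v(z')|\le3\lambda(z,z')\text{ for all neighbors }z,z'\}.
\]
For $v\in\cD$, the values of $w$ on any one stencil agree up to a factor $1+O(1/\ell)$. The weights of $I_\eta$ are bounded and sum to one, so $I_\eta w$ also agrees with these values up to such a factor. In particular $I_\eta w>0$.

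To each node $z=(t,x)$ we attach the following functions of $v\in\cD$:
\begin{align}
&G^\alpha_y[w](z)&&\text{if }t>\eps^2,\text{ for }\alpha\in\cA,\ y\in\cY,\ d(z,y)\le3\eps,\label{c1}\\
&h^{-2}\big(w(z')/w(z)-1-\lambda(z,z')\big)&&\text{for each neighbor }z'\text{ of }z,\label{c2}\\
&v(z)-g(x)/\kappa&&\text{if }t\le2\eps^2.\label{c3}
\end{align}
We list all of them as $G_j(v)$, and let $z_j$ be the node to which $G_j$ is attached. The inequalities $G_j\le0$ express the equation, a gradient bound, and the initial condition. Let $B\le C|\cA|$ be the largest number of functions attached to one node, and define
\[
\Psi(v)=\sum_je^{G_j(v)},\qquad\Phi(v)=\Psi(v)-B\sum_{z\in\cG}v(z),\qquad v^0=-\frac{K(1+2t)}\kappa.
\]
We call $v\in\cD$ \emph{admissible} if $v\ge v^0$ and $\Phi(v)\le\Phi(v^0)$. Let $e_z$ be the indicator function of $z$. A \emph{solution of the scheme} is an admissible $v$ such that
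\begin{equation}\label{scheme}
\Phi(v+\delta e_z)>\Phi(v)\qquad\text{for all }z\in\cG.
\end{equation}
Lemma \ref{apriori} shows that $v+\delta e_z\in\cD$, so this condition makes sense. It suggests its own solver.

\medskip\noindent\textbf{Relaxation.} \emph{Start from $v=v^0$. As long as \eqref{scheme} fails at some node $z$, replace $v$ by $v+\delta e_z$.}

\subsection{A linear program for point values}
If $u$ is wanted at a single node $z_0$, there is a cheaper method. Let $\cG_k$, $0\le k\le m$, be the grid with steps $(4^{-k},2^{-k})$, and let $\Pi_k$ be multilinear interpolation from $\cG_k$. Define
\[
\mathcal B=\Big\{\Lambda\sum_{k=0}^m2^{-k}\Pi_kX_k\ :\ X_k:\cG_k\to[-1,1]\Big\}.
\]
Let $r(V)$ be the maximum of $0$, of $R^\alpha_y[V](z)$ over the triples $(z,\alpha,y)$ in \eqref{c1}, and of $V(z)-g(x)$ over the nodes with $t\le2\eps^2$. The approximation is
\begin{equation}\label{lp}
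u_h(z_0)=\max_{V\in\mathcal B}\big\{V(z_0)-(1+T)r(V)\big\}.
\end{equation}

\section{Error and cost estimates}\label{sec:res}

In counting operations, we charge one unit for an arithmetic operation, a comparison, a rounding, an exponential, a logarithm, or an evaluation of the data. The integrals in the schemes are finite sums when $\nu$ has finite support. We then denote the number of atoms by $Q$, with $Q=0$ for a local equation.

\begin{thm}[Uniform approximation]\label{main}
Assume (A.1), (A.2) and the setting of Section \ref{sec:sch}, and let $h$ be small.

(a) Every solution $v$ of the scheme satisfies
\[
\max_\cG|\kappa v-u|\le Ch^{p/(p+2)}|\log h|^2.
\]

(b) The relaxation stops at a solution, after changing each nodal value at most $Ch^{-5}$ times. If $\nu$ has $Q$ atoms, it can be carried out in $C|\cA|(1+Q)^2L^Nh^{-N-7}$ operations.
\end{thm}

\begin{thm}[Point values]\label{point}
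Under the same assumptions,
\[
|u_h(z_0)-u(z_0)|\le Ch^{p/(p+2)}|\log h|^2.
\]
If $\nu$ has $Q$ atoms, then $u_h(z_0)$ can be computed to within $\eps$ in $C|\cA|(1+Q)L^Nh^{-N-4}|\log h|^C$ operations.
\end{thm}

We now drop periodicity. For the non-local term we use a random quadrature, under the following assumption.
\begin{enumerate}
\item[(A.3)] For some $\gamma\in[0,2)$ and all $s\in(0,1)$, $\int_{|\zeta|\le s}|\zeta|^2d\nu\le Ks^{2-\gamma}$. The mass of the measure $\omega^2\mathbf 1_{|\zeta|>s}\,\nu$ is known, and its normalization can be sampled at unit cost.
\end{enumerate}
Put $q=0$ if $\nu=0$, and $q=2+4/(2-\gamma)$ otherwise.

\begin{cor}[Complexity]\label{cost}
Assume (A.1)--(A.3). Fix $\cA$ and $\vartheta>0$, and let $\tau$ be small.

(a) The value of $u$ at a given point can be computed with error at most $\tau$ in $O(\tau^{-N-4-q-\vartheta})$ operations.

(b) An approximation of $u$ with uniform error at most $\tau$ on $[0,T]\times[-1,1]^N$ can be computed in $O(\tau^{-N-7-2q-\vartheta})$ operations.

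These algorithms are deterministic if $\nu=0$. Otherwise they succeed with probability at least $1-\tau$.

(c) If $K\ge3$ and $|\cA|\ge2N$, then any algorithm which performs task (a) or (b) for all such data, with probability at least $2/3$, needs at least $c_0\tau^{-N}$ evaluations of $g$ in the worst case. Here $c_0=c_0(N,T)>0$.
\end{cor}

\begin{rem}
a. The proofs use no stability property of the difference formulas. For $p>6$, the formula $D_t$ is not even zero-stable.

b. A compact control set in $\R^k$, with coefficients Lipschitz in $\alpha$, can be replaced by an $\eps$-net, by Proposition \ref{wp}(c). This is why we allow $|\cA|$ to grow like a power of $1/h$.

c. The schemes couple all time levels, the constants grow with $p$ and $N$, and the convexity of \eqref{eq} is essential. We do not claim that the numbers $4$ and $7$ are optimal. For diffusions, (a) improves on the exponent $2N+4$ for all $N$, and on $2N+2$ for $N\ge3$. For (b) the thresholds are $N\ge4$ and $N\ge6$.
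\end{rem}

\section{The proof of Theorem \ref{main}}\label{sec:pf1}

\subsection{A priori bounds}

\begin{lem}\label{apriori}
If $v$ is admissible, then $\Psi(v)\le h^{-C}$, and hence $G_j(v)\le C\Lambda$ for all $j$. Moreover, $|v(z)-v(z')|\le2\lambda(z,z')$ for all neighbors, and $v+se_z\in\cD$ for $0\le s\le\delta$.
\end{lem}

\begin{proof}
First, $G_j(v^0)\le0$ for all $j$. For \eqref{c1} this follows from Lemma \ref{cons}(b), because $F^\alpha_y[\kappa v^0]\le-K$ and $\kappa\to0$. For \eqref{c2} it holds because $h^2/\kappa=\ell^{-2}\eps/\Lambda$, and for \eqref{c3} it is clear. Thus $\Psi(v^0)\le B|\cG|$, and $B|\cG|\le h^{-C}$.

By \eqref{c3}, $v(0,x)\le K/\kappa+\log\Psi(v)$. Since $v\in\cD$, this gives $v-v^0\le Ch^{-2}+\log\Psi(v)$ on $\cG$. Now $\Phi(v)\le\Phi(v^0)$ yields
\[
\Psi(v)\le B|\cG|\big(1+Ch^{-2}+\log\Psi(v)\big),
\]
so $\Psi(v)\le h^{-C}$. By \eqref{c2}, $w(z')/w(z)\le1+\lambda+C\Lambda h^2\le1+2\lambda$, since $\lambda\ge\ell^{-2}\ge h$. The last claim follows from $\delta\le\ell^{-2}$.
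\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
If $v$ is admissible, then $\kappa v\le u+C\kappa\Lambda$ on $\cG$.
\end{prop}

\begin{proof}
For $t\le2\eps^2$ this follows from \eqref{c3}, Lemma \ref{apriori} and $|u|_1\le C$.

For $\xi\in[\eps^2,T]\times\R^N$, define
\begin{equation}\label{moll}
\pi_z(\xi)=h^{N+2}\rho_\eps(\xi-z),\qquad S(\xi)=\sum_z\pi_z(\xi),\qquad W(\xi)=\sum_z\pi_z(\xi)w(z),
\end{equation}
where the sums run over the periodically extended grid. As $S$ is a Riemann sum for $\int\rho$, we have $\frac12\le S\le2$. Any two nodes within distance $2\eps$ of $\xi$ are joined by at most $C\ell$ steps in space and $C\ell^2$ steps in time. So $w$ varies by at most a factor $C$ on these nodes. It follows that $W(\xi)$ is comparable to $w$ at each of them, and that $W$ satisfies the hypothesis of Lemma \ref{cons}(b) with $A=C$.

Let $\xi$ have time coordinate at least $2\eps^2$, and choose $y\in\cY$ with $d(\xi,y)\le\eps$. If $\pi_z(\xi)\ne0$, then $G^\alpha_y[w](z)$ is one of the functions \eqref{c1}, so it is at most $C\Lambda$. Write
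\[
w\,G^\alpha_y[w]=H(\mathbf j[w]),\qquad\mathbf j[w]=\big(w,D_tw,D_hw,D_h^2w,(I_\eta w)_\eta\big).
\]
The function $H$ is convex. Indeed, its nonlinear parts are $aD_hw\cdot D_hw/w$, $w\log(w/I_\eta w)$ and $cw\log w$, with $a\ge0$ and $c\ge0$. Also, $H(S\mathbf j)=SH(\mathbf j)+cSw\log S$. By translation invariance, $\mathbf j[W](\xi)=\sum_z\pi_z(\xi)\,\mathbf j[w](z)$. Jensen's inequality with the weights $\pi_z/S$ now gives
\[
G^\alpha_y[W](\xi)\le C\Lambda+c\log S\le C\Lambda.
\]
By Lemma \ref{cons}(b), the function $\phi=\kappa\log W$ satisfies
\begin{equation}\label{subsol}
F^\alpha_y[\phi](\xi)\le C\kappa\Lambda\qquad\text{for all }\alpha.
\end{equation}

At $t_0=2\eps^2$, \eqref{c3} gives $\phi\le u+C\kappa\Lambda$. Moreover, $|D\phi|\le C\kappa/\eps=C\Lambda$, and $\phi\ge-C$ because $v\ge v^0$. At a positive maximum of $\phi-(K+2)t$ with $t>t_0$, we would have $F^\alpha_y[\phi]\ge2$, which contradicts \eqref{subsol}. Hence $\phi\le C$ as well.

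Lemma \ref{frozen}, with $A=C\Lambda$ and $r=C\kappa\Lambda$, gives $\phi\le u+C\kappa\Lambda$. Finally, $\kappa v\le\phi+C\kappa$ at the nodes with $t\ge t_0$.
\end{proof}

\subsection{The lower bound}
Write $\partial_z=\partial/\partial v(z)$. Call a jump \emph{long} if $|\eta|_\infty>h/2$. By (A.2), the long jumps have $\nu$-measure at most $Ch^{-2}$.

Let $\mathcal N_j$ consist of $z_j$, its neighbors, and the stencils of $D_t$, $D_h$ and $D_h^2$ at $z_j$. For $G_j$ of type \eqref{c1}, put
\[
s_{jz}=h^{-2}\mathbf 1_{\mathcal N_j}(z)+\nu\{\zeta:\ \eta\text{ is long, and $z$ is in the stencil of $I_\eta$ at $z_j$}\}.
\]
For the other two types, keep only the first term. In all cases $s_{jz}\le Ch^{-2}$.

\begin{lem}\label{taylor}
If $v$ is admissible, then
\[
\Psi(v+\delta e_z)-\Psi(v)\le\delta\,\partial_z\Psi(v)+C\delta^2h^{-2}\sum_js_{jz}e^{G_j(v)}.
\]
\end{lem}

\begin{proof}
We claim that $|\partial_zG_j|+|\partial_z^2G_j|\le Cs_{jz}$ on $\cD$. This is clear for \eqref{c2} and \eqref{c3}, so consider \eqref{c1}.

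The ratios $w(z')/w(z_j)$ with $z'\in\mathcal N_j$ are bounded, together with their derivatives in $v$. Apart from $cv-f/\kappa$, the local terms are polynomials in these ratios with coefficients $O(h^{-2})$.

For a jump which is not long, write
\[
I_\eta w/w=1+Y,\qquad Y=\eta\cdot D_hw/w+Z.
\]
Here $Y$ and $Z$ are affine in the same ratios, with coefficients $O(|\eta|/h)$ and $O(|\eta|^2/h^2)$ respectively, and $1+Y\ge\frac12$. The integrand equals $-Z+(Y-\log(1+Y))$. So it is $O(|\eta|^2/h^2)$, together with its first two derivatives, and these bounds integrate to $O(h^{-2})$.

For a long jump, the first two derivatives of $\eta\cdot D_hw/w+\log w(z_j)$ are $O(|\eta|/h+1)=O(|\eta|^2/h^2)$, and they vanish for $z\notin\mathcal N_j$. Those of $\log I_\eta w$ are $O(1)$, and they vanish outside the stencil of $I_\eta$. This proves the claim.

Along the segment from $v$ to $v+\delta e_z$, each $G_j$ changes by at most $C\delta h^{-2}\le1$. There we have $|\partial_z^2e^{G_j}|\le Ch^{-2}s_{jz}e^{G_j(v)}$, and Taylor's formula gives the lemma.
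\end{proof}

The next lemma is the substitute for monotonicity. Let $v,v^*\in\cD$, and put $w^*=e^{v^*}$, $\theta=w^*/w$ and $\theta_j=\theta(z_j)$. For $G_j$ of type \eqref{c1}, define
\[
\varrho_\eta=\frac{I_\eta w^*(z_j)}{\theta_j\,I_\eta w(z_j)},\qquad E_j=\int(\varrho_\eta-1-\log\varrho_\eta)\,d\nu\ge0.
\]
For the other types, let $E_j=0$.

\begin{lem}\label{key}
For every $j$,
\begin{align}
\sum_z\theta(z)\,\partial_zG_j(v)&\le\theta_j\big(G_j(v^*)-G_j(v)-E_j\big)+K,\label{k1}\\
\sum_z\theta(z)\,s_{jz}&\le Ch^{-2}\theta_j(1+E_j).\label{k2}
\end{align}
\end{lem}

\begin{proof}
The operator $\partial_\theta=\sum_z\theta(z)\partial_z$ differentiates with respect to $w$ in the direction $w^*$. For any linear difference operator $\mathcal L$, we have at $z_j$
\[
\partial_\theta\frac{\mathcal Lw}{w}=\theta_j\Big(\frac{\mathcal Lw^*}{w^*}-\frac{\mathcal Lw}{w}\Big).
\]
This covers \eqref{c2} and the terms of \eqref{c1} which are linear in the ratios. With $P=D_hw/w$ and $P^*=D_hw^*/w^*$, it also gives
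\[
\partial_\theta(aP\cdot P)=2\theta_j\,aP\cdot(P^*-P)\le\theta_j(aP^*\cdot P^*-aP\cdot P).
\]
For the logarithmic term,
\begin{align*}
\partial_\theta\Big(-\log\frac{I_\eta w}{w}\Big)&=\theta_j(1-\varrho_\eta)\\
&=\theta_j\Big(-\log\frac{I_\eta w^*}{w^*}+\log\frac{I_\eta w}{w}\Big)-\theta_j(\varrho_\eta-1-\log\varrho_\eta).
\end{align*}
Finally, $\partial_\theta v(z_j)=\theta_j\le\theta_j\log\theta_j+1=\theta_j(v^*-v)(z_j)+1$. This covers \eqref{c3} and the term $cv$, since $0\le c\le K$. Adding the terms proves \eqref{k1}.

Since $v,v^*\in\cD$, we have $\theta\le C\theta_j$ on $\mathcal N_j$, and $\theta\le C\theta_j\varrho_\eta$ on the stencil of $I_\eta$. The left side of \eqref{k2} is therefore at most
\[
C\theta_j\Big(h^{-2}+\int_{\text{long}}\varrho_\eta\,d\nu\Big).
\]
Now use $\varrho\le2(\varrho-1-\log\varrho)+2$ for $\varrho>0$, and the bound on the measure of the long jumps.
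\end{proof}

\begin{prop}\label{lower}
If $v$ is a solution of the scheme, then $\kappa v\ge u-C\kappa\Lambda$ on $\cG$.
\end{prop}

\begin{proof}
Take $\phi^*$ from Lemma \ref{kry}, and set $v^*=\phi^*/\kappa-C_1(1+t)$. We claim that, for a suitable constant $C_1$ and small $h$,
\begin{equation}\label{strict}
v^*\in\cD\qquad\text{and}\qquad G_j(v^*)\le-1\quad\text{for all }j.
\end{equation}
Since $\kappa=\eps\Lambda$, the derivatives of $v^*$ that we need satisfy $|\partial_t^iD^\beta v^*|\le\eps^{-2i-|\beta|}/4$ once $h$ is small. Thus $e^{v^*}$ satisfies the hypothesis of Lemma \ref{cons}(b), with $A$ depending only on $p$ and $N$. As $c\ge0$, we have $F^\alpha_y[\kappa v^*]\le-C_1\kappa$ for the triples in \eqref{c1}. These functions are therefore at most $C-C_1$, with $C$ independent of $C_1$.

The values of $v^*$ at neighbors differ by at most $\lambda/4$. So $v^*\in\cD$, and the functions \eqref{c2} are at most $-\lambda h^{-2}/2\le-1$. The functions \eqref{c3} are at most $C\eps/\kappa-C_1$. This proves \eqref{strict}.

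Condition \eqref{scheme} says that $B\delta<\Psi(v+\delta e_z)-\Psi(v)$. Apply Lemma \ref{taylor}, multiply by $\theta(z)/\delta$, and sum over $z$. By Lemma \ref{key} and \eqref{strict}, with $G_j=G_j(v)$,
\begin{align*}
B\sum_z\theta(z)&\le\sum_je^{G_j}\Big(\theta_j(-1-G_j-E_j)+K+C\delta h^{-4}\theta_j(1+E_j)\Big)\\
&\le\sum_j\theta_j(-G_j)e^{G_j}+K\Psi(v),
\end{align*}
because $C\delta h^{-4}=C/\Lambda\le1$. Now $-se^s\le1/e$ for all real $s$, and at most $B$ indices $j$ are attached to each node. So the last sum is at most $(B/e)\sum_z\theta(z)$. Absorbing it on the left and using Lemma \ref{apriori}, we obtain
\[
\sum_ze^{v^*(z)-v(z)}\le2K\Psi(v)\le h^{-C}.
\]
Hence $v^*-v\le C\Lambda$ at every node. Since $\kappa v^*\ge u-C\kappa$, the proof is complete.
\end{proof}

Propositions \ref{upper} and \ref{lower} prove part (a), as $\kappa\Lambda=h^{p/(p+2)}|\log h|^2$.

\subsection{The cost of the relaxation}
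The starting point $v^0$ is admissible, and by Lemma \ref{apriori} so is every iterate. By Proposition \ref{upper}, all iterates satisfy $-C\le\kappa v\le C$. Each nodal value is therefore raised at most $C/(\kappa\delta)\le Ch^{-5}$ times. The relaxation thus stops, and it stops at a solution.

To implement it, store the non-trivial differences $e^{G_j(v+\delta e_z)}-e^{G_j(v)}$, their sum over $j$ for each $z$, and a list of the nodes at which \eqref{scheme} fails. After raising $v(z)$, recompute the differences for those $j$ for which $G_j$ involves $z$, and update the sums and the list.

Each $G_j$ is a sum of $O(1+Q)$ terms, each involving $O(1)$ nodes. So one recomputation of all the differences for $G_j$ costs $O(1+Q)$ operations, and it is needed $O((1+Q)h^{-5})$ times. There are at most $C|\cA|L^Nh^{-N-2}$ indices $j$. This proves part (b). \qed

\section{The proof of Theorem \ref{point}}\label{sec:pf2}

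We begin with two properties of $\mathcal B$. Each term $\Lambda2^{-k}\Pi_kX_k$ has $|\cdot|_1$-norm at most $C\Lambda$, and $m\le C\Lambda$. Hence
\begin{equation}\label{box}
|V|_1\le C\Lambda^2\qquad\text{for all }V\in\mathcal B.
\end{equation}
Conversely, the function $\phi^*$ of Lemma \ref{kry} satisfies
\[
\phi^*=\Pi_0\phi^*+\sum_{k=1}^m\Pi_k(\phi^*-\Pi_{k-1}\phi^*)\quad\text{on }\cG,\qquad|\phi^*-\Pi_{k-1}\phi^*|_0\le C2^{-k}.
\]
So it agrees on $\cG$ with an element of $\mathcal B$ when $h$ is small. Lemmas \ref{kry} and \ref{cons}(a) give $r(\phi^*)\le C\eps$. Therefore $u_h(z_0)\ge u(z_0)-C\eps$.

For the opposite inequality, let $V\in\mathcal B$ and $r=r(V)$. The operators $D_t$ and $D_h^2$ annihilate constants, so $|D_tV|+|D_h^2V|\le C|V|_1/h$. Considering long and other jumps separately, we also find $|I_\eta V-V-\eta\cdot D_hV|\le C|V|_1|\eta|^2/h$. Thus
\begin{equation}\label{rows}
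|R^\alpha_y[V]+f|\le C\Lambda^2/h,\qquad r\le C\Lambda^2/h.
\end{equation}
Set $\phi=\sum_z\pi_zV(z)$, with $\pi_z$ and $S$ as in \eqref{moll}. Riemann sums of smooth compactly supported functions converge faster than any power of the mesh size, and $\ell^{-p}=\eps^2$. Hence
\[
|\partial_t^iD^\beta(S-1)|\le C_{i,\beta}\,\eps^{3-2i-|\beta|}.
\]
By \eqref{box}, $V$ oscillates by at most $C\Lambda^2\eps$ on the nodes near any point. Together these facts give
\[
|\phi-V|\le C\Lambda^2\eps,\qquad|\partial_t^iD^\beta\phi|\le C_{i,\beta}\,\Lambda^2\eps^{1-2i-|\beta|}\quad(i+|\beta|\ge1).
\]
Let $\xi$ have time coordinate at least $2\eps^2$, and let $y\in\cY$ satisfy $d(\xi,y)\le\eps$. By translation invariance, \eqref{rows}, and $\eps^2\le h$,
\[
R^\alpha_y[\phi](\xi)=\sum_z\pi_z(\xi)R^\alpha_y[V](z)+(S(\xi)-1)f^\alpha(y)\le r+C\Lambda^2\eps.
\]
By Lemma \ref{cons}(a), the same bound holds for $F^\alpha_y[\phi](\xi)$. At time $2\eps^2$ we have $\phi\le u+r+C\Lambda^2\eps$. Lemma \ref{frozen} now yields
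\[
V(z_0)\le u(z_0)+(1+T)r+C\Lambda^2\eps.
\]
If $z_0$ has time coordinate below $2\eps^2$, this inequality follows directly from the definition of $r$. The error estimate is proved.

For the cost we use the following result of Sherman \cite{Sh}; see also \cite{JT}. Let $\mathsf A$ be a matrix whose rows have $\ell^1$-norm at most $\mathsf L$. Let $\mathsf n$ be the total number of its rows, columns and non-zero entries. Then
\[
\max_{|X|_\infty\le1}\Big\{\mathsf c\cdot X-\max_i(\mathsf AX-\mathsf b)_i\Big\}
\]
can be computed deterministically to within $\eps$ in $O(\mathsf n(1+\mathsf L/\eps))$ operations, up to factors logarithmic in $\mathsf n$, $1/\eps$ and the size of the data.

Problem \eqref{lp} has this form in the variables $X=(X_k)$. The $\ell^1$-norm of a row is its maximum over the cube, so $\mathsf L\le C\Lambda^2/h$ by \eqref{box} and \eqref{rows}. Each row has at most $C(1+Q)\Lambda$ non-zero entries, and there are at most $C|\cA|L^Nh^{-N-2}$ rows. Since $\mathsf L/\eps\le C\Lambda^2h^{-2}$, the stated bound follows. \qed

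\section{The proof of Corollary \ref{cost}}\label{sec:pf3}

It suffices to achieve the error $C\tau$. In (a) we may assume that the point lies in $[0,T]\times[-1,1]^N$.

\emph{Step 1: localization.} Let $R=\lceil|\log\tau|\rceil$. Compose all data with the map which folds $\R^N$ onto $[-R,R]^N$ by reflections. This map is $1$-Lipschitz and has period $L=4R$, so the new data are periodic and satisfy the same assumptions. For any control, the two state processes started in $[-1,1]^N$ agree until they leave $[-R,R]^N$. The coefficients and the jumps are bounded, so the exponential martingale inequality bounds the probability of leaving by $Ce^{-R}$. By Proposition \ref{wp}(a), the solution changes by at most $C\tau$ on $[0,T]\times[-1,1]^N$.

\emph{Step 2: quadrature.} Suppose that $\nu\neq0$. Let $s=\tau^{2/(2-\gamma)}$ and $\nu_s=\mathbf 1_{|\zeta|>s}\,\nu$. By (A.3) and Proposition \ref{wp}(c), the solution $u_s$ of the periodic problem with the measure $\nu_s$ is within $C\tau$ of the solution from Step 1.

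Let $\bar\nu=\int\omega^2d\nu_s$. If $\bar\nu=0$, there is nothing more to do. Otherwise, draw
\[
Q=\lceil\tau^{-2}s^{-2}|\log\tau|^2\rceil=\lceil\tau^{-q}|\log\tau|^2\rceil
\]
independent points $\zeta_k$ from $\omega^2\nu_s/\bar\nu$. Let $\nu_Q$ give the mass $\bar\nu/(Q\,\omega(\zeta_k)^2)$ to each $\zeta_k$. Then $\int\omega^2d\nu_Q=\bar\nu$, so (A.2) holds with the same $K$.

Let $\chi(z,\zeta)$ be either a component of $\eta^\alpha(z,\zeta)$ or the function $u_s(t,x+\eta^\alpha(z,\zeta))-u_s(z)$. For $|\zeta|>s$, the function $\bar\nu\chi/\omega^2$ is bounded by $C/s$, and its $d$-Lipschitz constant in $z$ is at most $C/s^2$. Apply Hoeffding's inequality at each point of a $\tau s^2$-net of one period cell. The net has polynomially many points in $1/\tau$, and each point contributes a failure probability of at most $2\exp(-|\log\tau|^2/C)$. Hence, with probability at least $1-\tau$,
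\[
\Big|\int\chi(z,\cdot)\,d(\nu_Q-\nu_s)\Big|\le C\tau\qquad\text{for all }z,\ \alpha\text{ and all such }\chi.
\]
For finite measures, the viscosity inequalities can be written with $u_s$ itself inside the integral and the gradient of the test function in the compensator. That gradient is bounded by $|u_s|_1\le C$. So $u_s\mp C\tau t$ are a subsolution and a supersolution of the equation with the measure $\nu_Q$. By comparison, the solution of this equation is within $C\tau$ of $u_s$.

\emph{Step 3: discretization.} Choose $p$ so that $2(N+7)/p<\vartheta$. Let $h$ be the largest small dyadic number with $\eps\Lambda^2\le\tau$, so that $h^{-1}\le\tau^{-1-2/p}|\log\tau|^C$. Apply Theorems \ref{point} and \ref{main} to the periodic equation with the measure $\nu_Q$. At points outside the grid use a nearest node, which adds $Ch$ to the error. This proves (a) and (b).

\emph{Step 4: the lower bound.} Let the drifts $b^\alpha$ be the $2N$ signed coordinate vectors, and let all other coefficients vanish. Then
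\[
u(T,0)=\min\Big\{g(x):\sum_i|x_i|\le T\Big\}.
\]
The set on the right contains a constant times $\tau^{-N}$ disjoint balls of radius $3\tau$, with centers $x^k$. A successful algorithm must distinguish $g=0$ from $g=-(3\tau-|x-x^k|)^+$ for every $k$. When run on $g=0$, it must therefore evaluate $g$ in each ball with probability at least $1/3$. Summing over $k$ proves (c). \qed

\end{document}
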